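\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\tchi}{{\tilde\chi}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\mathbf 1}_{\{\chi\ne1\}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Localized energy on Myers-Perry space-times]
{A short proof of the localized energy estimate on
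$(1+4)$-dimensional Myers-Perry space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localized energy estimate of Laul, Metcalfe,
Tikare, and Tohaneanu for $(1+4)$-dimensional Myers-Perry black holes with
small angular momenta. We construct an elementary multiplier on the
Schwarzschild space-time and use it on the rotating background without any
pseudodifferential correction. Its bulk term is not pointwise positive near the
trapped set, but a one-dimensional integration by parts shows that its integral
is positive up to a small error. The same identity recovers the microlocal part
of the norm afterwards. We also clarify how the dual norm in the original
statement must be read.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of
\cite{LMTT}. That theorem gives uniform energy bounds and localized energy
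estimates for waves on the $(1+4)$-dimensional black holes of Myers and Perry
\cite{MP} when both angular momenta are small.

The model is the Minkowski space-time. With $y=r\omega\in\R^4$ and
$A_j=\R\times\{2^{j-1}\le r\le 2^j\}$, put
\[
\|u\|_{LE_M}=\sup_j 2^{-j/2}\|u\|_{L^2(A_j)},\qquad
\|f\|_{LE_M^*}=\sum_j 2^{j/2}\|f\|_{L^2(A_j)}.
\]
Then
\[
\|\partial u\|_{L^\infty L^2}+\|\partial u\|_{LE_M}+\|r^{-3/2}u\|_{L^2}
\lesssim\|\partial u(0)\|_{L^2}+\|\Box u\|_{LE_M^*}.
\]
Such bounds go back to Morawetz \cite{M}. The dyadic form can be proved with one
radial multiplier for each scale \cite{St}, \cite{MS}, and we treat large $r$ in
that way.

On the Schwarzschild space-time the estimate degenerates at the photon sphere,
while the red-shift prevents a loss at the horizon; see \cite{BS}, \cite{DR1},
\cite{MMTT}. Higher dimensions were treated in \cite{LM} and \cite{Sch}. A much
shorter argument in dimension $1+4$ is given in \cite{HMV}. It uses an explicit
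multiplier and a Hardy inequality for the spherical mean, and it leaves the
red-shift to be added separately.

Once the black hole rotates, the trapped radius depends on the frequency, and on
Kerr no differential multiplier of first order has a pointwise positive bulk
term \cite{Al}. This was overcome by second order symmetry operators in
\cite{AB}, by separation of variables in \cite{DR2}, and by a pseudodifferential
multiplier in \cite{TT}; see also \cite{LT}. The proof in \cite{LMTT} adapts
\cite{TT}. It smooths and truncates a logarithmic Schwarzschild multiplier,
classifies the trapped geodesics, corrects the multiplier using the Malgrange
preparation theorem, and writes the resulting symbol as a sum of eleven squares.
We know of no other proof of that theorem. The recent paper \cite{P} establishes
normally hyperbolic trapping for all subextremal parameters and, assuming real
mode stability, a Price law.

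Our proof rests on two observations. The first is that in the variable $x=r^2$
there is an algebraic Schwarzschild multiplier, \eqref{Fw}, which has a
pointwise positive bulk term and already points into the black hole at the
horizon. It needs no mollification, auxiliary one-form, or spherical harmonics.

The second concerns trapping. Let $W(x;k)$ be the radial potential at the
frequency $k$ dual to the three Killing fields. For \emph{every} function
$\varphi(x)$, the integral of $\varphi\,\partial_xW|\hat v|^2$ is bounded in
terms of $\|\varphi\|_{C^2}$ and the $L^2$ norms of $v$, $\partial_rv$, and
$\Box v$, uniformly in $k$. These norms do not degenerate at the trapped set.
One choice of $\varphi$ shows that the error caused by the rotation can be
absorbed. A second choice shows that the microlocal terms of the localized
energy norm are controlled by the same three norms. Pseudodifferential operators
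are needed only to translate to and from the norms in the statement.

Several ingredients are borrowed. Using the derivative of the potential as a
multiplier, so as to produce a square, is the idea of \cite{AB}. Cutting off in
time and arguing frequency by frequency is as in \cite{DR2}. An estimate on Kerr
that controls all derivatives outside the trapping region in terms of the
solution and its radial derivative appears in \cite[Proposition 1.12]{HK}. The
tilting of the multiplier at the horizon is the red-shift construction of
\cite{DR1}, and our handling of the boundary terms follows \cite{MMTT}.

One point in the statement needs care. In \cite{TT} and \cite{LMTT} the forcing
term is measured in a norm that is called the dual norm and is written with the
subscript $c_1L^2+c_2L^2$. Duality gives the sum of the two norms, and this is
the meaning we use. If the subscript is instead read as the algebraic sum of the
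two spaces, the estimate is false for small $(a,b)\ne(0,0)$. We prove this in
the appendix.

Section~\ref{sec:S} constructs the multiplier on the Schwarzschild space-time.
Section~\ref{sec:metric} records what we need about the Myers-Perry metric.
Section~\ref{sec:spaces} defines the norms and states the theorem, and
Section~\ref{sec:proof} proves it.

\section{Localized energy on $(1+4)$-dimensional Schwarzschild}\label{sec:S}

We scale the Schwarzschild radius to $1$, so that the photon sphere is at
$r_{ps}=\sqrt2$. Throughout, $x=r^2$ and a prime denotes $\partial/\partial x$.
The metric is
\[
ds^2=-(1-x^{-1})\,dt^2+(1-x^{-1})^{-1}dr^2+r^2d\omega^2 .
\]
As in \cite{MMTT}, \cite{LMTT}, it is extended across $r=1$ by a time function
$\tv$ with $d\tv=dt+(\frac{x}{x-1}-\mu_r)\,dr$. The smooth function $\mu_r(r)$
is chosen so that the level sets of $\tv$ are space-like and $\tv=t$ for
$r\ge r_1:=(1+\sqrt2)/2$.

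Derivatives are taken in the coordinates $(\tv,r,\omega)$, except that
$\partial_x^t$ is the radial derivative at fixed $t$. We write $K=\partial_\tv$
and $|\partial u|^2=(Ku)^2+u_r^2+|\ang u|^2$. For complex functions, products
are read as real parts of Hermitian products. Given $r_e$ inside the horizon,
let $\M_R=\{\tv\ge0,\ r\ge r_e\}$, with initial surface $\Sigma_R^-$ and lateral
boundary $\Sigma_R^+$, and set
\[
E[u](s)=\int_{\M_R\cap\{\tv=s\}}|\partial u|^2r^3\,dr\,d\omega,\qquad
E[u](\Sigma_R^+)=\int_{\Sigma_R^+}|\partial u|^2r_e^3\,d\tv\,d\omega ,
\]
and $E[u](\Sigma_R^-)=E[u](0)$. For $u$ of bounded support we have Hardy's
inequality
\begin{equation}\label{hardy}
\int_{x_e}^\infty u^2dx\le4\int_{x_e}^\infty(x-x_e)^2u_x^2\,dx
\le\int_{x_e}^\infty(x-x_e)u_r^2\,dx,\qquad x_e=r_e^2 .
\end{equation}

We set up the multiplier identity so that it also applies to the rotating
metric. Suppose that the volume form of $g$ is $\frac12\rho^2dV$, where
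$dV=d\tv\,dx\,d\omega$; at present $\rho=r$. Put $G=\rho^2g^{-1}$ and
$L=\rho^2\Box_g$. Then $Lu=\dv(G\,du)$, with the divergence taken relative to
$dV$. Given a vector field $Z$ and a function $w$, let $q=\dv Z+w$ and
\begin{align*}
J&=(2Zu+qu)\,G\,du-G(du,du)Z-\tfrac12u^2\,G\,dq,\\
Q[Z,w]&=(wG-\mathcal L_ZG)(du,du)-\tfrac12(Lq)u^2 .
\end{align*}
The product rule gives $\dv J=(2Zu+qu)Lu+Q$. On $D_T=\{0<\tv<T,\ r>r_e\}$ this
yields
\begin{equation}\label{div}
\int_{D_T}Q\,dV+\int(-J^\tv)\,dx\,d\omega\,\Big|_{\tv=0}^{\tv=T}
+\int_{r=r_e}J^x\,d\tv\,d\omega=-\int_{D_T}(2Zu+qu)Lu\,dV .
\end{equation}
For a covector $\alpha$, the part of $\alpha(J)$ that is quadratic in
$\partial u$ equals $2\T(Z,G\alpha)$, where
$\T=du\otimes du-\frac12g\,g^{-1}(du,du)$ is the energy-momentum tensor. Recall
that $\T(Z_1,Z_2)\ge0$ for future causal vectors, and that it is positive
definite in $\partial u$ when both are time-like.

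Suppose that $G$ has the separated form
\begin{equation}\label{sep}
G(du,du)=4\Delta(x)(\partial_x^tu)^2+G^{tan}[u],\qquad
G^{tan}[u]=|\nabla_\omega u|^2-\gamma(\omega)u_t^2-W[u],
\end{equation}
where $W[u]$ is a quadratic form in Killing derivatives of $u$ whose
coefficients depend only on $x$. For functions $F(x)$ and $w(x)$ the definition
of $Q$ gives
\begin{equation}\label{Qsep}
\begin{gathered}
Q[F\partial_x^t,w]=4A(\partial_x^tu)^2+Bu^2+Q^{tan}[u],\qquad
Q^{tan}[u]=FW'[u]+wG^{tan}[u],\\
A=2\Delta F'-\Delta'F+w\Delta,\qquad B=-2(\Delta q')',\qquad q=F'+w .
\end{gathered}
\end{equation}
For the Schwarzschild metric, $\gamma=0$ and
\[
\Delta=x(x-1),\qquad W[u]=Uu_t^2,\qquad U=\frac{x^2}{x-1},\qquad
U'=\frac{x(x-2)}{(x-1)^2}.
\]
Moreover, $n:=G\,dx=4\Delta\partial_x+n^\tv K$, where
$n^\tv=2r(x-(x-1)\mu_r)$ equals $2$ at $r=1$.

With a large constant $m$, our choice is
\begin{equation}\label{Fw}
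F=\frac{x-2}{(x+m)^{1/2}},\qquad w=\frac{(x-2)^2}{x(x+m)^{3/2}} .
\end{equation}

\begin{lemma}\label{bulk}
For $m$ large there are $r_0<1$ and a smooth, stationary, spherically symmetric
vector field $X$ on $\{r\ge r_0\}$ such that $Xx=F$, $X=F\partial_x$ for
$r\ge r_1$, and
\begin{equation}\label{posS}
Q[X,w]\gtrsim r^{-1}\bigl(u_r^2+u^2+(1-2/x)^2|\partial u|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=x+m$. Then
\[
q=\sigma^{-3/2}\Bigl(\frac{3x}2+m-3+\frac4x\Bigr),\qquad
-4\Delta q'=\sigma^{-5/2}(x-1)\Bigl(3x^2-18x+40+\frac{16m}x\Bigr).
\]
In \eqref{Qsep} we have $Q^{tan}=(FU'-wU)u_t^2+w|\nabla_\omega u|^2$, and
\begin{align*}
\sigma^{3/2}A&=x^2+4x-4+m(3x-2),\\
\sigma^{3/2}(FU'-wU)&=(m+1)\,x(x-2)^2/(x-1)^2,\\
4\sigma^{7/2}B&=(3x^3+21x^2-174x+200)
+m\Bigl(18x^2-84x+36+\frac{112}x\Bigr)+\frac{32m^2}{x^2}.
\end{align*}
Both parentheses in the last line are positive for $x\ge5$. On $[1,5]$ the final
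term dominates when $m$ is large. Fix such an $m$. Then $A,B>0$ for $x\ge1$, and
$F\partial_x^t$ satisfies \eqref{posS} on any region $x\ge\mathrm{const}>1$.

It remains to make the field smooth at the horizon. For any function
$\Gamma(x)$,
\begin{equation}\label{tilt}
Q[\Gamma K,0]=2\Gamma'\,(Ku)(nu).
\end{equation}
Consider the smooth field $Y=F\partial_x+\lambda(x-1)K$, which for $x>1$ has the
form $F\partial_x^t+\Gamma_0(x)K$. By \eqref{Qsep}, \eqref{tilt}, and
continuity, $Q[Y,w]$ is, for $x\ge1$, the sum of $w|\nabla_\omega u|^2+Bu^2$ and
a quadratic form in $(u_x,Ku)$ in which $u_x^2$ has coefficient $4A>0$. At $x=1$
the parameter $\lambda$ contributes exactly $4\lambda(Ku)^2$. So for large
$\lambda$ the form $Q[Y,w]$ is positive definite in $(\partial u,u)$ on an
interval around $x=1$, which we take inside $\{r<r_1\}$.

Let $0\le\kappa\le1$ be supported in this interval and equal to $1$ near $x=1$.
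Set $X=F\partial_x^t+\Gamma K$ with $\Gamma=-\int_x^\infty\kappa\Gamma_0'$. Near
the horizon $X-Y$ is a constant multiple of $K$, so $X$ extends smoothly. By
\eqref{tilt},
\[
Q[X,w]=\kappa\,Q[Y,w]+(1-\kappa)\,Q[F\partial_x^t,w],
\]
and \eqref{posS} follows.
\end{proof}

At $r=1$ we have $g(X,K)=F(1)/2<0$. Also $X$ is bounded in the coordinates
$(\tv,r)$, and $g(K,K)=-(1-x^{-1})$. Hence $Z_0=X+C_0K$ is uniformly future
time-like on $r\ge1$ for some large $C_0$, and it remains so on $r\ge r_0$ after
$r_0$ is moved closer to $1$. Adding multiples of $K$ does not change $Q$.

\begin{lemma}\label{bdry}
Let $Z=Z_0+CK$ and $x_e=1-C^{-2}$. For large $C$, the current of $(Z,w)$
satisfies
\begin{gather}
E[u](s)\lesssim\int_{\tv=s}(-J^\tv)\,dx\,d\omega\lesssim C\,E[u](s),
\label{slice}\\
J^x\ge cC^{-2}|\partial u|^2-O(C^{-1})u^2\quad\text{on }r=r_e,\label{lateral}
\end{gather}
where $c>0$ and the implicit constants are independent of $C$.
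\end{lemma}

\begin{proof}
The part of $-J^\tv$ that is quadratic in $\partial u$ is
\[
e=2\T(Z_0,-G\,d\tv)
+C\bigl(-G^{\tv\tv}(Ku)^2+(x-1)u_r^2+|\nabla_\omega u|^2\bigr).
\]
Since $C(x-1)=C(x-x_e)-C^{-1}$, we get
$e\gtrsim x|\partial u|^2+C(x-x_e)u_r^2$. The rest of $J^\tv$ is
$O(r|u||\partial u|+u^2)$, and by \eqref{hardy} its integral is
$O(C^{-1/2})\int e$. This proves \eqref{slice}.

On $r=r_e$ we have
\[
J^x=2\T(Z_0,n)+2C(Ku)(nu)+qu\,nu-2\Delta q'u^2 .
\]
There $n$ is close to $2K$ and $g(n,n)=4x\Delta\approx-C^{-2}$. So $n$ remains
future causal after subtracting a small multiple of $C^{-2}Z_0$, whence
$\T(Z_0,n)\gtrsim C^{-2}|\partial u|^2$. Since $Ku=(nu-4\Delta u_x)/n^\tv$, the
second term is at least $\frac C2(nu)^2-O(C^{-3})u_x^2$. The last two terms
together are at least $-\frac C2(nu)^2-O(C^{-1})u^2$.
\end{proof}

\section{The metric}\label{sec:metric}

Write $d\omega^2=d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,d\psi^2$ and
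\[
\gamma=a^2\cos^2\theta+b^2\sin^2\theta,\quad\rho^2=x+\gamma,\quad
\Pi=(x+a^2)(x+b^2),\quad\Delta=\Pi-x .
\]
The Myers-Perry metric is
\begin{multline*}
ds^2=-dt^2+\rho^{-2}(dt+a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi)^2
+\frac{\rho^2}{4\Delta}dx^2+\rho^2d\theta^2\\
+(x+a^2)\sin^2\theta\,d\phi^2+(x+b^2)\cos^2\theta\,d\psi^2 .
\end{multline*}
We assume $|a|,|b|\le\e$, where $0<\e\ll1$. The roots of $\Delta$ are
$r_-^2<r_+^2$. The volume form is $\frac12\rho^2dt\,dx\,d\omega$, and the
inverse metric (see \cite{FS}) has the form \eqref{sep} with
$W[u]=W(x;u_t,u_\phi,u_\psi)$, where
\begin{equation}\label{W}
\begin{gathered}
W(x;\tau,\Phi,\Psi)=x\tau^2
+(a^2-b^2)\Bigl(\frac{\Phi^2}{x+a^2}-\frac{\Psi^2}{x+b^2}\Bigr)
+\frac\Pi\Delta\cE^2,\\
\cE=\tau-\frac{a\Phi}{x+a^2}-\frac{b\Psi}{x+b^2}.
\end{gathered}
\end{equation}

To cross the horizon, let $h=\Pi/\Delta-\mu_r$ and
\[
d\tv=dt+h\,dr,\qquad d\tilde\phi=d\phi-\frac{ah}{x+a^2}\,dr,\qquad
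d\tilde\psi=d\psi-\frac{bh}{x+b^2}\,dr .
\]
Here $\mu_r$ is smooth in $(r,a,b)$, and it is chosen so that the level sets of
$\tv$ are space-like and the old and new coordinates agree for $r\ge r_1$. One
may take $\mu_r=1+\kappa(r)x/\Delta$, where $\kappa$ increases from $0$ to $1$
inside $(1,r_1)$. The change of variables has Jacobian $1$. If $\xi$ is dual to
$r$ in the new coordinates and $\xi_*=\xi-\mu_r\cE$, the singular terms in the
symbol of $G$ combine to
\[
\frac\Delta x(\xi+h\cE)^2-\frac\Pi\Delta\cE^2
=\frac\Delta x\xi_*^2+\frac\Pi x(2\xi_*\cE+\cE^2).
\]
Thus $G$ is smooth for $r>0$ and depends smoothly on $(a,b)$. We use the new
coordinates to define $\M_R$, the energies, and the multiplier $(Z,w)$ exactly
as in Section~\ref{sec:S}.

Let the superscript $S$ refer to $a=b=0$. For large $r$ we have
$\Delta-\Delta^S=O(\e x)$ and $W-W^S=O(\e)(\tau^2+x^{-1}(\Phi^2+\Psi^2))$, and
these bounds persist after applying $x\partial_x$. Also
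$\partial_x^jF=O(x^{1/2-j})$ and $\partial_x^jw=O(x^{-1/2-j})$. Using
\eqref{Qsep} for large $r$ and smooth dependence for bounded $r$, we obtain
\begin{equation}\label{pert}
|Q[Z,w]-Q^S[Z,w]|\lesssim\e\,r^{-1}(|\partial u|^2+u^2),\qquad r\ge r_0,
\end{equation}
uniformly in $C$. The boundary integrands in \eqref{div} change by
$O(C\e)(|\partial u|^2+u^2)$. By \eqref{hardy}, Lemma~\ref{bdry} therefore holds
for the Myers-Perry metric once $\e$ is small in terms of $C$.

\section{Localized energy spaces}\label{sec:spaces}

We recall the norms of \cite{TT}, \cite{LMTT}. Fix a bounded open interval
$V\ni r_{ps}$ with $\overline V\subset(r_1,\infty)$, and a cutoff
$\chi\in C_0^\infty(V)$ equal to $1$ near $r_{ps}$. Let $\zeta$ be dual to
$y=r\omega$. For $r$ near $\overline V$ the symbol of $G$ factors as
\[
G^{tt}\,(\tau-\tau_1(y,\zeta))(\tau-\tau_2(y,\zeta)),
\]
where the $\tau_i$ are real, smooth, homogeneous, of opposite signs, and of size
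$|\zeta|$. In particular the characteristic set lies in a fixed cone
$|\Phi|+|\Psi|\lesssim|\tau|$. On any such cone $\tau^{-2}W'=U'+O(\e)$, together
with derivatives in $x$. As $U'(2)=0$ and $U''>0$, the implicit function theorem
gives a unique simple root $r=r_{a,b}(\tau,\Phi,\Psi)$ of $W'$. (The polynomial
$R_{a,b}$ of \cite{LMTT} is $\Delta^2W'$.) Set
$c_i=r-r_{a,b}(\tau_i,\Phi,\Psi)$. Since the root is simple,
\begin{equation}\label{ci}
c_i=e_i\,W'(x;\tau_i,\Phi,\Psi),
\end{equation}
with $e_i(y,\zeta)$ smooth and homogeneous of degree $-2$.

Before they are quantized, homogeneous symbols are cut off to large $|\zeta|$
and to a neighborhood of $\overline V$. Define
\[
\|z\|_{L^2_{c_i}}^2=\|c_i^wz\|_{L^2}^2+\|z\|_{H^{-1}}^2,\qquad
\|f\|_{c_iL^2}^2=\inf_{f=c_i(y,D)f_1+f_2}
\bigl(\|f_1\|_{L^2}^2+\|f_2\|_{H^1}^2\bigr).
\]
These are spatial norms, and for functions on space-time they are also taken in
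$L^2$ in time. With all norms restricted to $\M_R$, set
\begin{align*}
\|u\|_{LE^1_{mp}}={}&\|\chi(D_t-\tau_2(y,D))\chi u\|_{L^2_{c_1}}
+\|\chi(D_t-\tau_1(y,D))\chi u\|_{L^2_{c_2}}\\
&+\|(1-\chi^2)Ku\|_{LE_M}+\|(1-\chi^2)\ang u\|_{LE_M}
+\|u_r\|_{LE_M}+\|r^{-3/2}u\|_{L^2},\\
\|f\|_{LE^*_{mp}}={}&\|(1-\chi)f\|_{LE_M^*}
+\|\chi f\|_{c_1L^2}+\|\chi f\|_{c_2L^2}.
\end{align*}

We use only the basic calculus \cite[Chapter 18]{H}. Operators with symbols in
$S^j$ map $H^s$ to $H^{s-j}$. Products, adjoints, and changes of quantization
have the expected principal symbols, with errors of one order less. These
statements are uniform over bounded sets of symbols. It follows that operators
of order zero are bounded on $L^2_{c_i}$, and that
\begin{equation}\label{dual}
|\la f,z\ra|\lesssim\|f\|_{c_iL^2}\|z\|_{L^2_{c_i}},\qquad
\|f\|_{LE_M^*}\lesssim\|f\|_{LE_{mp}^*}.
\end{equation}

As usual, initial data lie in the energy completion of the smooth data of
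bounded support, which excludes nonzero constants.

\begin{theorem}[\cite{LMTT}]\label{main}
Let $|a|,|b|$ be sufficiently small and let $r_-<r_e<r_+$. If $\Box_{mp}u=f$ in
$\M_R$, then
\begin{equation}\label{mainest}
\|u\|_{LE^1_{mp}}^2+\sup_{\tv\ge0}E[u](\tv)+E[u](\Sigma_R^+)
\lesssim E[u](\Sigma_R^-)+\|f\|_{LE^*_{mp}}^2 .
\end{equation}
In particular, the left side is finite whenever the right side is.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We begin with two lemmas about functions
$v\in C_0^\infty(\R\times V\times\Sp^3)$. Unlabelled norms are $L^2$ norms, and
\[
N[v]=\|v\|^2+\|v_x\|^2+\|Lv\|^2 .
\]
Let $\delta=\e^{1/3}$ and $\chi_\delta=\chi_0((x-2)/\delta)$, where
$\chi_0\in C_0^\infty(\R)$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$.
Let $Q^{tan}$ be given by \eqref{Qsep}, \eqref{Fw}, and \eqref{W}. We write
$W'(D)$ for the differential operator $W'(x;D_t,D_\phi,D_\psi)$.

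\begin{lemma}\label{trap}
Uniformly for small $\e$,
\begin{gather}
\int\chi_\delta\,Q^{tan}[v]\,dV\ge-O(\delta)N[v],\label{trap1}\\
\|W'(D)v\|^2_{H^{-1}(\R^{1+4})}\lesssim N[v].\label{trap2}
\end{gather}
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ and expand in Fourier series in $\phi,\psi$.
Let $z(x,\omega)$ be the component of $v$ with frequency
$k=(\tau,\Phi,\Psi)\in\R\times\Z^2$. On it $L$ acts as
\[
L_k=4\partial_x\Delta\partial_x+(\Delta_{\Sp^3}+\gamma\tau^2)+W(x;k).
\]
Put $N_k=\|z\|^2+\|z_x\|^2+\|L_kz\|^2$, with integrals taken in $dx\,d\omega$.
By Plancherel's theorem we may work at fixed $k$, provided the bounds are
uniform.

For real $\varphi(x)$, the operator $2\varphi\partial_x+\varphi'$ is
skew-adjoint and commutes with the symmetric operator
$\Delta_{\Sp^3}+\gamma\tau^2$. The latter therefore drops out, leaving
\[
-\Re\la L_kz,2\varphi z_x+\varphi'z\ra
=\int\varphi W'|z|^2+4(2\Delta\varphi'-\Delta'\varphi)|z_x|^2
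+4\Delta\varphi''\,\Re(z_x\bar z).
\]
This identity, and the one obtained by pairing $L_kz$ with $\varphi z$, give
\begin{align}
\Bigl|\int\varphi W'|z|^2\Bigr|&\lesssim\|\varphi\|_{C^2(V)}N_k,\label{key1}\\
\Bigl|\int\varphi\bigl(|\nabla_\omega z|^2-(\gamma\tau^2+W)|z|^2\bigr)\Bigr|
&\lesssim\|\varphi\|_{C^1(V)}N_k.\label{key2}
\end{align}
The constants do not depend on $k$, so $\varphi$ is allowed to.

Taking $\varphi=\la k\ra^{-2}W'$ in \eqref{key1} gives
$\|\la k\ra^{-1}W'z\|^2\lesssim N_k$. Hence
$W'(D)v=f_0+D_tf_1+D_\phi f_2+D_\psi f_3$, where the $f_j$ are supported in
$\{r\in V\}$ and $\sum\|f_j\|^2\lesssim N[v]$. This proves \eqref{trap2}.

We turn to \eqref{trap1}. Since $w$ vanishes to second order at $x=2$, we have
$\|\chi_\delta w\|_{C^1}\lesssim\delta$. By \eqref{key2}, the term $wG^{tan}$
contributes $O(\delta)N_k$. For the term $FW'$ we use $W=U\tau^2+O(\e|k|^2)$,
which also holds for derivatives in $x$, and we fix a large constant $C_1$.

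If $|k|\le C_1|\tau|$, note that $F/U'$ is smooth and positive, and write
\[
\chi_\delta FW'=\chi_\delta\frac F{U'}\,\frac{(W')^2}{\tau^2}+\varphi W',
\qquad\varphi=\chi_\delta\frac F{U'}\Bigl(U'-\frac{W'}{\tau^2}\Bigr).
\]
The first term is nonnegative. As
$\|\varphi\|_{C^2}\lesssim\e\delta^{-2}=\delta$, the second contributes
$O(\delta)N_k$ by \eqref{key1}.

If $|k|>C_1|\tau|$, use \eqref{key2} with $\varphi=1$. Since
$\|\nabla_\omega z\|^2\ge(\Phi^2+\Psi^2)\|z\|^2$, it yields
$|k|^2\|z\|^2\lesssim N_k$. As $FU'\ge0$, we have $FW'\ge-O(\e)|k|^2$, so the
contribution is at least $-O(\e)N_k$.
\end{proof}

The next lemma converts \eqref{trap2} into the norms of
Section~\ref{sec:spaces}. Fix $\tchi\in C_0^\infty(V)$ equal to $1$ on the
support of $\chi$, and put
\begin{gather*}
v_1=\tchi(D_t-\tau_2(y,D))v,\qquad v_2=\tchi(D_t-\tau_1(y,D))v,\\
\|v\|_\cY=\|v_1\|_{L^2_{c_1}}+\|v_2\|_{L^2_{c_2}}+\|v\| .
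\end{gather*}

\begin{lemma}\label{micro}
We have $\|v\|_\cY^2\lesssim N[v]$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $v_1$. Take the Fourier transform in $t$ only,
and regard $\tau$ as a parameter. We can write
$\tau^2\hat v=-(G^{tt})^{-1}\widehat{Lv}+\tau P_1\hat v+P_2\hat v$ with spatial
differential operators $P_j$ of order $j$. Pairing this with
$\la D\ra^{-2}\hat v$ gives
\begin{equation}\label{low}
|\tau|\,\|\hat v\|_{H^{-1}}\lesssim\|\hat v\|+\|\widehat{Lv}\| .
\end{equation}
This controls the $H^{-1}$ norm of $v_1$. It also allows us to discard operators
acting on $\hat v$ whose symbols lie in $S^0+\tau S^{-1}$, uniformly in $\tau$.
We are left with the operator whose symbol is $\tchi c_1(\tau-\tau_2)$.

Suppressing the other variables, write $W'(\tau)-W'(\tau_1)=(\tau-\tau_1)\ell$,
where $\ell$ is affine in $\tau$. Let $\kappa=\chi_0(\tau/(2\tau_1))$. By
\eqref{ci},
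\begin{gather*}
c_1(\tau-\tau_2)=\alpha\,W'(\tau)+\beta\,(\tau-\tau_1)(\tau-\tau_2),\\
\alpha=\kappa e_1(\tau-\tau_2),\qquad
\beta=\frac{(1-\kappa)c_1}{\tau-\tau_1}-\kappa e_1\ell .
\end{gather*}
Multiply through by $\tchi$ and a cutoff to large $|\zeta|$. We have
$|\tau|\lesssim|\zeta|$ on the support of $\kappa$, and
$|\tau-\tau_1|\approx|\tau|+|\zeta|$ on the support of $1-\kappa$. So, uniformly
in $\tau$, the symbols $\alpha,\beta$ are bounded in $S^{-1}$, and their
products with $\tau$ or with $\la(\tau,\zeta)\ra$ are bounded in $S^0$.
Replacing the two products of symbols by compositions of operators thus costs an
error in $S^0+\tau S^{-1}$. With \eqref{low}, we obtain
\[
\|c_1^w\hat v_1\|\lesssim
\bigl\|\la(\tau,D)\ra^{-1}\widehat{W'(D)v}\bigr\|+\|\widehat{Lv}\|+\|\hat v\| .
\]
Square, integrate in $\tau$, and apply \eqref{trap2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
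Until the last step we take $r_e^2=1-C^{-2}$, with $C$ to be fixed in Step 3.
Suppose first that the data and $f$ are smooth and have bounded support. Fix
$T<\infty$, take all norms of $u$ over $D_T$, and let
\begin{gather*}
\cB=\int_{D_T}r^{-1}\bigl(u_r^2+u^2+\one|\partial u|^2\bigr)\,dV,\qquad
\cF=\|f\|_{LE_M^*},\\
\cA=\cB+\sup_{s\le T}E[u](s)+E[u](\Sigma_R^+\cap\{\tv\le T\}).
\end{gather*}
Note that $\cB\gtrsim\|r^{-3/2}u\|_{L^2}^2\gtrsim\|r^{-1}u\|_{LE_M}^2$.

\smallskip
\emph{Step 1: the norm near the trapped set.}
Let $\eta\in C_0^\infty((0,T))$ equal $1$ outside two intervals of length at
most $1$, with $C^2$ norm bounded independently of $T$. Put $v=\eta(t)\tchi u$.
By \eqref{sep}, $[L,\tchi]u$ involves only $u$ and $u_x$. Terms supported in the
two exceptional intervals are bounded by the energy and \eqref{hardy}. Together
with Lemma~\ref{micro}, this gives
\begin{equation}\label{step1}
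N[v]+\|\tchi u\|_\cY^2\lesssim\cA+\cF^2 .
\end{equation}
Modulo an operator of order zero applied to $\tchi u$, we have
$\chi(D_t-\tau_2(y,D))\chi u=\chi^2(\tchi u)_1$, and likewise with the indices
exchanged. So \eqref{step1} bounds the first two terms of $\|u\|_{LE^1_{mp}}$.

\smallskip
\emph{Step 2: the norm near infinity.}
Let $\Lambda=\bigl\||u_r|+r^{-1}|u|+\one|\partial u|\bigr\|_{LE_M}$. For $R\ge1$
put $\sigma=x+R^2$, $F_R=x\sigma^{-1/2}$, and $w_R=\frac32\sigma^{-1/2}-F_R'$.
For the Minkowski metric, where $\Delta=x^2$ and $W=x\tau^2$, formula
\eqref{Qsep} gives
\[
Q[F_R\partial_x,w_R]=\frac{xR^2}{2\sigma^{3/2}}(u_t^2+u_r^2)
+\frac{\sigma+x}{2\sigma^{3/2}}|\nabla_\omega u|^2
+\frac32\Bigl(\frac{x^2}{\sigma^{3/2}}\Bigr)'u^2 .
\]
This is nonnegative, and it is $\gtrsim R|\partial u|^2$ where $r\approx R$.

Multiply $F_R$ and $w_R$ by a fixed cutoff that vanishes for $r\le\sup V$ and
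equals $1$ for large $r$, and pass to the Myers-Perry metric. The argument for
\eqref{pert}, with $1$ in place of $\e$, shows that for $r\ge\sup V$ this
changes $Q$ by $O(r^{-1})(|\partial u|^2+u^2)$, uniformly in $R$. The integral
of this error is $O(\cB)$, and the boundary terms in \eqref{div} are $O(\cA)$.
Taking the supremum over $R$ gives $\Lambda^2\lesssim\cA+\cF\Lambda$. With
Step~1, we conclude that
\begin{equation}\label{step2}
\|u\|_{LE^1_{mp}}^2+\|\tchi u\|_\cY^2+\Lambda^2\lesssim\cA+\cF^2 .
\end{equation}

\smallskip
\emph{Step 3: the main estimate.}
Apply \eqref{div} to the multiplier $(Z,w)$ of Lemma~\ref{bdry}, and split
\[
Q=\bigl[(1-\chi_\delta)Q+\chi_\delta(4Au_x^2+Bu^2)\bigr]
+\chi_\delta Q^{tan}[u].
\]
On the support of $1-\chi_\delta$ we have $(1-2/x)^2\gtrsim\delta^2\gg\e$, so by
\eqref{pert} the bound \eqref{posS} persists there. The coefficients $A$ and $B$
remain uniformly positive near $x=2$. Hence the integral of the bracket is at
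least $c\cB$, with $c>0$ independent of $C$ and $\e$.

The fundamental theorem of calculus in $r$ gives $\int_{r=r_e}u^2\lesssim\cB$,
uniformly in $C$. We now fix $C$ so large that the negative term in
\eqref{lateral} is absorbed by $\frac12c\cB$.

On the support of $\chi_\delta$, the coefficients of $Q^{tan}$ are $O(\delta)$,
and $u=v$ outside the two exceptional time intervals. So \eqref{trap1} and
\eqref{step1} give
\[
\int_{D_T}\chi_\delta Q^{tan}[u]\,dV\ge-O(\delta)(\cA+\cF^2).
\]
Finally, $Z=F\partial_x+(C_0+C)\partial_t$ on the support of $\chi$. The right
side of \eqref{div} is therefore $O(\cF\Lambda+\cI)$, where
\[
\cI=\sup_{s\le T}\Bigl|\int_{D_s}\rho^2\chi f\,u_t\,dV\Bigr| .
\]
We use these bounds on every $D_s$ with $s\le T$, along with \eqref{slice}, and
find
\[
\cA\lesssim E[u](0)+\delta(\cA+\cF^2)+\cF\Lambda+\cI .
\]
For small $\e$, this and \eqref{step2} yield
\begin{equation}\label{step3}
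\cA\lesssim E[u](0)+\cF^2+\cI .
\end{equation}
For fixed $T$, the finite time energy estimate shows that every term in
\eqref{step2} and \eqref{step3} depends continuously on the data in the energy
norm and on $f\in LE_M^*$. By density, both inequalities hold without the
assumptions of smoothness and bounded support.

\smallskip
\emph{Step 4: duality.}
Let $S$ be the operator of order zero with symbol $\tau_1/(\tau_1-\tau_2)$.
Comparing principal symbols, we see that
\[
\tchi D_t(\tchi u)=S(\tchi u)_1+(1-S)(\tchi u)_2
\]
modulo an operator of order zero applied to $\tchi u$. Since
$\rho^2dV=2\rho^2r^{-2}dt\,dy$, it follows from \eqref{dual} and \eqref{step2}
that
\[
\cI\lesssim\bigl(\|\chi f\|_{c_1L^2}+\|\chi f\|_{c_2L^2}\bigr)\|\tchi u\|_\cY
\lesssim\|f\|_{LE^*_{mp}}(\cA+\cF^2)^{1/2}.
\]
As $\cA$ is finite, \eqref{step3} now gives
$\cA\lesssim E[u](0)+\|f\|^2_{LE^*_{mp}}$. Using \eqref{step2} and letting
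$T\to\infty$, we obtain \eqref{mainest}.

\smallskip
\emph{Step 5: other values of $r_e$.}
Call the radius just treated $r_*$, and let $r_e\in(r_-,r_+)$ be arbitrary. If
$r_e>r_*$, extend the data to $r\ge r_*$ with comparable energy, and extend $f$
by zero. This does not alter $u$ in $r\ge r_e$, because $r$ decreases along
future causal curves between the horizons. In either case \eqref{mainest} is
known in $r\ge r_*$.

Choose $\max(r_e,r_*)<r_2<r_3<r_+$. On $[r_e,r_3]$ the field $n=G\,dx$ is future
time-like. Apply \eqref{div} with $Z=\kappa(r)e^{\lambda x}n$ and $q=0$, where
$\kappa\ge0$ equals $1$ for $r\le r_2$ and vanishes for $r\ge r_3$. For
$r\le r_2$ and large $\lambda$,
\[
Q=e^{\lambda x}\bigl(2\lambda\T(n,n)+O(|\partial u|^2)\bigr)
\gtrsim|\partial u|^2 .
\]
The terms on $\tv=T$ and on $r=r_e$ are nonnegative, and they are coercive for
$r\le r_2$. The bulk terms in $r\ge r_2$ are already controlled, and
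$\|f\|_{L^2}\lesssim\cF$. This bounds the energy, the lateral flux, and
$\|\partial u\|_{L^2}$ in $r_e\le r\le r_2$. Integration in $r$ then bounds
$\|u\|_{L^2}$ there, which completes the proof.
\end{proof}

\appendix
\section{The dual norm}

The following is not used in the proof. It explains our reading of the norm
$LE^*_{mp}$.

\begin{proposition}
If $(a,b)\ne(0,0)$ is small, then \eqref{mainest} fails when
$\|\chi f\|_{c_1L^2}+\|\chi f\|_{c_2L^2}$ is replaced by the norm of $\chi f$ in
the algebraic sum of the two spaces.
\end{proposition}

\begin{proof}
By symmetry we may assume $a\ne0$. The set $\theta=\pi/2$ is fixed by the
rotations in $\psi$ and is therefore totally geodesic. At the covector
$\tau\,dt+\Phi\,d\phi$ over this set, the symbol of $G$ is
$p=\Phi^2-b^2\tau^2-W(x;\tau,\Phi,0)$. With $\tau=1$ and $a=b=0$, the equations
$p=W'=0$ have the nondegenerate solution $(x,\Phi)=(2,2)$. So they have a nearby
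solution for small $a,b$, which gives a circular null bicharacteristic. Label
the roots so that $\tau_1=1$ on it.

The symbol $c_2$ is constant along this ray, and we claim that it is not zero.
Otherwise $W'$, as a polynomial in $\tau$, would vanish at both roots of $p$, so
that $W'=\lambda p$. By \eqref{W}, the terms linear in $\tau$ give
$\lambda=-\partial_x\log((x+b^2)/\Delta)=1+O(\e)$. Setting $\tau=0$ gives
$\lambda=O(\e)$, a contradiction.

Choose $\kappa\in S^0$, supported where $c_2$ is elliptic and equal to $1$ at
high frequencies in a conic neighborhood of the ray. For each $T$, the Gaussian
beam construction \cite{R} (see also \cite{Sb}) provides smooth functions $z_j$
on $0\le t\le T$, supported where $\chi=1$, such that $E[z_j](0)=1$ and
\[
\sup_{0\le t\le T}\bigl(\|z_j\|_{L^2}+\|\Box_{mp}z_j\|_{H^1}
+\|(1-\kappa(y,D))\partial z_j\|_{H^1}\bigr)\to0 .
\]
The Killing field $K$ is time-like on $V$, so $E[z_j](t)\approx1$ on $[0,T]$ for
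large $j$, with constants independent of $T$.

Let $u_j=tz_j$, continued as a free wave after time $T$. For $t\le T$ its
forcing term is $f_j=t\Box_{mp}z_j+2g^{t\alpha}\partial_\alpha z_j$. Inverting
$c_2$ on the support of $\kappa$ gives $\limsup_j\|f_j\|_{c_2L^2}^2\lesssim T$.
However, $E[u_j](0)\to0$ and $\liminf_jE[u_j](T)\gtrsim T^2$. For large $T$ this
contradicts the estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Energy multipliers for perturbations of the
Schwarzschild metric}, Comm. Math. Phys. 288 (2009).

\bibitem{AB} L. Andersson and P. Blue, \emph{Hidden symmetries and decay for the
wave equation on the Kerr spacetime}, Ann. of Math. 182 (2015).

\bibitem{BS} P. Blue and A. Soffer, \emph{Phase space analysis on some black
hole manifolds}, arXiv:math/0511281.

\bibitem{DR1} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and
radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. 62 (2009).

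\bibitem{DR2} M. Dafermos and I. Rodnianski, \emph{Decay for solutions of the
wave equation on Kerr exterior spacetimes I--II: the cases $|a|\ll M$ or
axisymmetry}, arXiv:1010.5132.

\bibitem{FS} V. Frolov and D. Stojkovi\'c, \emph{Particle and light motion in a
space-time of a five-dimensional rotating black hole}, Phys. Rev. D 68 (2003).

\bibitem{HK} L. He and S. Klainerman, \emph{A physical space derivation of
Morawetz-energy estimates in Kerr spacetimes for the full subextremal case},
arXiv:2612.36763.

\bibitem{HMV} G. Holzegel, G. Mavrogiannis, and R. Velozo Ruiz, \emph{A note on
integrated local energy decay estimates for spherically symmetric black hole
spacetimes}, arXiv:2403.02533.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{LM} P. Laul and J. Metcalfe, \emph{Localized energy estimates for wave
equations on high-dimensional Schwarzschild space-times}, Proc. Amer. Math. Soc.
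140 (2012).

\bibitem{LMTT} P. Laul, J. Metcalfe, S. Tikare, and M. Tohaneanu,
\emph{Localized energy estimates for wave equations on $(1+4)$-dimensional
Myers-Perry space-times}, SIAM J. Math. Anal. 47 (2015); arXiv:1401.0465.

\bibitem{LT} H. Lindblad and M. Tohaneanu, \emph{A local energy estimate for
wave equations on metrics asymptotically close to Kerr}, arXiv:2004.05664.

\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru, and M. Tohaneanu,
\emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm. Math.
Phys. 293 (2010).

\bibitem{MS} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of
quasilinear wave equations exterior to star-shaped obstacles via energy
methods}, SIAM J. Math. Anal. 38 (2006).

\bibitem{M} C. S. Morawetz, \emph{Time decay for the nonlinear Klein-Gordon
equation}, Proc. Roy. Soc. Ser. A 306 (1968).

\bibitem{MP} R. C. Myers and M. J. Perry, \emph{Black holes in higher
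dimensional space-times}, Ann. Physics 172 (1986).

\bibitem{P} P.-B. Peters, \emph{Price's law for scalar waves on $1+4$
dimensional subextremal Myers-Perry spacetimes}, arXiv:2610.33812.

\bibitem{R} J. Ralston, \emph{Gaussian beams and the propagation of
singularities}, Studies in Partial Differential Equations, MAA Stud. Math. 23,
1982.

\bibitem{Sb} J. Sbierski, \emph{Characterisation of the energy of Gaussian beams
on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE
8 (2015).

\bibitem{Sch} V. Schlue, \emph{Decay of linear waves on higher-dimensional
Schwarzschild black holes}, Anal. PDE 6 (2013).

\bibitem{St} J. Sterbenz, \emph{Angular regularity and Strichartz estimates for
the wave equation}, with an appendix by I. Rodnianski, Int. Math. Res. Not.
(2005).

\bibitem{TT} D. Tataru and M. Tohaneanu, \emph{A local energy estimate on Kerr
black hole backgrounds}, Int. Math. Res. Not. (2011); arXiv:0810.5766.

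\end{thebibliography}

\end{document}
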